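\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}

\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Sparse networks of phase oscillators as sequential pattern generators: the sharp spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the pattern generator of Kaluza and Meyer-Ortmanns from globally coupled oscillators to weighted and sparse networks. Let $\alpha\ge1$ be the amplitude of the couplings that encode the active pattern. We prove that this pattern is the only local minimum of the energy whenever the condition number of the network Laplacian is below $\min\{\alpha+1,(2\alpha-1)/(\alpha-1)\}$. This threshold is sharp for every $\alpha$. It reaches $3$ at $\alpha=2$, whereas the known sharp threshold for sinusoidal coupling is $2$. At $\alpha=2$, fifteen random links per oscillator suffice, and so does any wiring that links each oscillator to two thirds of the others. For $\alpha>1$ we also bound the time needed to retrieve a pattern under weak noise from an arbitrary initial state.
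\end{abstract}

\maketitle

\begin{quotation}
A network of oscillators can play back a sequence of patterns if a clock reshapes its energy landscape so that the pattern currently due is the only minimum. This has been guaranteed when every oscillator interacts with every other one, which requires a quadratic number of links. If links are removed, the phases may wind around loops of the network and become trapped. We determine how widely the spectrum of the network may spread before such traps can occur. The answer depends on the ratio of the two harmonics in the interaction. The second harmonic, which stabilizes wrong patterns when it is too strong, removes traps when it is moderate. A generator with a fixed number of links per oscillator can therefore be as free of false attractors as the fully connected one.
\end{quotation}

\section{Introduction}

Central pattern generators are neural circuits that produce rhythmic output without rhythmic input \cite{Hooper}. Kaluza and Meyer-Ortmanns \cite{KMO} proposed a device of this kind, built on oscillatory associative memories \cite{Aoyagi,Nishikawa}. A pacemaker switches the couplings of $N$ globally coupled phase oscillators between the values $\pm\alpha$, according to a list of binary patterns. For $\alpha>1$ they showed that, among the $2^{N-1}$ binary configurations, only the active pattern has a positive definite Hessian. Other stationary states were treated numerically. Later work includes stability analyses of Hebbian networks with a second harmonic \cite{Li,Zhao} and a different architecture for sequential memory \cite{Guo}.

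A change of variables turns retrieval into synchronization with the interaction $\sin\theta\,(\alpha+\cos\theta)$. For global coupling and $\alpha>1$, a theorem of Criscitiello {\it et al.} \cite{CRMB} excludes all false minima, and thus supplies the step that was numerical in Ref.~\onlinecite{KMO}. That theorem requires a complete graph with weights of product form. The criterion of Polyanskiy {\it et al.} \cite{PRY} is also of mean-field type. Arbitrary connected graphs can be handled by interactions that become sharper as $N$ grows \cite{CRMB}, but these are not the interactions of the device.

Much more is known for purely sinusoidal coupling. Good expanders have no false minima \cite{Abdalla}. Building on work of Ling \cite{Ling}, Rakoto Endor and Waldspurger \cite{REW} and McRae \cite{McRae} showed that a Laplacian condition number below $2$ suffices, and that $2$ is optimal. The fraction of neighbors that guarantees synchronization for every wiring was recently found to be $0.6929\ldots$ by O'Keeffe \cite{OKeeffe} and by Huang \cite{Huang}.

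Here we find the optimal bound on the condition number for the two-harmonic interaction, for every $\alpha\ge1$. We know of no earlier spectral condition for this interaction. The globally coupled device is the case of condition number $1$, and the sinusoidal threshold $2$ is the limit $\alpha\to\infty$. For all $1<\alpha<\infty$ the threshold is strictly larger than $2$.

Section \ref{sec1} describes the device and states the results. Section \ref{sec2} applies them to particular wirings, and section \ref{sec3} concludes. The proofs are given in the appendix.

\section{The model of the device}\label{sec1}

The device has $N\ge2$ oscillators with phases $\Phi_i$, a list of patterns $\xi^{(1)},\dots,\xi^{(P)}\in\{0,\pi\}^N$, and a pacemaker. A pattern $\xi$ is retrieved when $\Phi_i-\Phi_j=\xi_i-\xi_j$ modulo $2\pi$ for all $i,j$. We identify states that differ by a common rotation. Our only change to the model of Ref.~\onlinecite{KMO} is that each pair of oscillators has a fixed real weight $w_{ij}=w_{ji}$, which vanishes if the pair is not linked. We set $w_{ii}=0$.

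\subsection{The retrieval network}

While a pattern $\xi$ is active, the energy is
\begin{equation}
L=-\frac K4\sum_{i\ne j}w_{ij}\big(\cos(\Phi_j-\Phi_i)-f_{ij}\big)^2,
\qquad
f_{ij}=\alpha\Big(\frac2\pi|\xi_i-\xi_j|-1\Big),
\label{eqL}
\end{equation}
with $K>0$. The original model has $w_{ij}=1/N$ for $i\neq j$.

Let $\Lambda$ be the Laplacian of the network, with $\Lambda_{ii}=\sum_kw_{ik}$ and $\Lambda_{ij}=-w_{ij}$ for $i\ne j$. We assume that $\Lambda$ is positive semidefinite and that its kernel consists of the constant vectors. For nonnegative weights this just means that the network is connected. Choose any positive diagonal matrix $D$, and let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $D^{-1/2}\Lambda D^{-1/2}$. The condition number is
\begin{equation}
\kappa=\lambda_N/\lambda_2 .
\end{equation}
The freedom to choose $D$ is taken from McRae \cite{McRae}. The identity gives the ordinary Laplacian, and the degree matrix gives the normalized one. We define
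\begin{equation}
\kappa_*(\alpha)=
\begin{cases}
\alpha+1, & 1\le\alpha\le2,\\[1mm]
\dfrac{2\alpha-1}{\alpha-1}, & \alpha\ge2 .
\end{cases}
\label{eqkappa}
\end{equation}

\noindent{\bf Result 1.} {\it Let $\alpha\ge1$.

(a) If $\kappa<\kappa_*(\alpha)$, the active pattern is the only local minimum of $L$ on the whole torus of phases.

(b) If in addition $\alpha>1$, the Hessian has a negative eigenvalue at every other stationary state, and the dynamics $\dot\Phi=-\nabla L$ converges to the active pattern from almost every initial condition.

(c) For every $N\ge7$ and every $\kappa>\kappa_*(\alpha)$, there are real weights whose ordinary Laplacian has condition number $\kappa$ and for which $L$ has a second, nondegenerate local minimum.}

\medskip
The condition does not involve $\xi$, so one wiring serves all $2^{N-1}$ patterns. The restriction $\alpha\ge1$ is needed. At a binary configuration the Hessian is a Laplacian with weights $Kw_{ij}(1\pm\alpha)$. For $0\le\alpha<1$ and nonnegative $w_{ij}$, every binary configuration is therefore a minimum, as was noted for global coupling in Ref.~\onlinecite{KMO}.

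The proof tests the Hessian on the cosines and sines of the phases and combines this with the stationarity equations, a strategy used in Refs.~\onlinecite{LXB,CRMB,REW,McRae}. With two harmonics the test produces a third harmonic of unfavorable sign. Our main step is to control it by taking the multipliers from the second orthogonal (Szeg\H{o}) polynomial of the phase distribution. With this choice, three estimates, belonging to $\alpha=1$, $2$ and $\infty$, give the whole curve (\ref{eqkappa}).

\subsection{The pacemaker and the noise}

The pacemaker has phase $\psi$ with $\dot\psi=\omega_R$. It activates $\xi^{(s)}$ while $\psi$ lies in $[2\pi(s-1)/P,2\pi s/P)$ modulo $2\pi$. The previous pattern is still stationary after a switch, so white noise of intensity $T$ is added, as in Ref.~\onlinecite{KMO}:
\begin{equation}
d\Phi=-\nabla L\,dt+T\,dW .
\label{eqnoise}
\end{equation}
Here $W$ is a standard $N$-dimensional Wiener process. From now on we choose the unit of time so that $K=1$.

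Result 1 does not say how long a pattern must stay active. Its proof, however, gives a bound on the instability of false states that is independent of $N$. This leads to the following guarantee.

\medskip
\noindent{\bf Result 2.} {\it Fix $\alpha>1$, $\kappa_0<\kappa_*(\alpha)$, $\lambda_0>0$ and $\varepsilon\in(0,1)$. There is a constant $C$, depending only on these four numbers, with the following property. Suppose that $\sum_j|w_{ij}|\le1$ for all $i$, that the ordinary Laplacian has $\lambda_2\ge\lambda_0$ and $\kappa\le\kappa_0$, and that $0<T\le1/(CN^2)$. Consider any fixed instant at which the current pattern has been active for a time of at least
\begin{equation}
t_*=CN\ln^4(1/T).
\end{equation}
Whatever the state was at activation, with probability at least $1-\varepsilon$ all phase differences are then within $\varepsilon$ of those of the pattern.}

\medskip
If $\omega_R\le\pi/(Pt_*)$, this applies to each instant in the second half of each activation window. Since the bound holds for every initial state, errors do not accumulate along the sequence.

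\section{Study of examples}\label{sec2}

We begin with networks in which every oscillator has $d$ links of weight $1/d$. If the nontrivial eigenvalues of the adjacency matrix lie in $[-\lambda,\lambda]$, then $\lambda_2\ge1-\lambda/d$ and $\kappa\le(d+\lambda)/(d-\lambda)$. By Friedman's theorem \cite{Friedman}, a random $d$-regular graph with fixed $d\ge3$ has $\lambda\le2\sqrt{d-1}+o(1)$ with probability tending to one as $N\to\infty$.

At $\alpha=2$, the value used in the simulations of Ref.~\onlinecite{KMO}, it suffices that $\lambda<d/2$. This holds for $d\ge15$, since $16\cdot14<15^2$. Results 1 and 2 thus apply to a device with $15N/2$ links in place of $N(N-1)/2$. For $d\ge35$ we have $\lambda<d/3$ and $\kappa<2$, so that the same wiring works for all $\alpha\ge1$. For sinusoidal coupling the condition number criterion also requires $d\ge35$ \cite{McRae}.

Regularity is not needed. Link each pair independently with probability at least $(1+\epsilon)\ln N/N$, with fixed $\epsilon>0$. With probability tending to one, the graph is connected and all nonzero eigenvalues of its normalized Laplacian are $1+o(1)$ \cite{HKP}. Result 1(a) then holds for every $\alpha\ge1$, down to the threshold of connectivity.

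Next we let links of the globally coupled device fail. Suppose that each oscillator loses at most $n_0$ links, chosen arbitrarily. With unit weights, the Laplacian of the lost links has its spectrum in $[0,2n_0]$, so $\kappa\le N/(N-2n_0)$. No false minimum appears as long as
\begin{equation}
n_0<\frac N2\Big(1-\frac1{\kappa_*(\alpha)}\Big).
\end{equation}
At $\alpha=2$ it is enough that each oscillator keeps two thirds of its links. The same statement is false for sinusoidal coupling, where the critical fraction is $0.6929\ldots$ \cite{OKeeffe,Huang}.

Finally, the networks constructed for Result 1(c) have some negative weights in general. At the maximum of $\kappa_*$ these can be avoided. Take $\alpha=2$ and a ring of six oscillators with unit weights, and add the three diameters with weight $w\in(0,1/4)$. The Fourier modes $k=1,2,3$ have Laplacian eigenvalues $1+2w$, $3$ and $4+2w$, so $\kappa\to3$ as $w\to1/4$. At the stationary state $\Phi_j=\xi_j+j\pi/3$, Eq.~(\ref{eqmu}) below gives the Hessian eigenvalues $1/2-2w$, $3/2$ and $2-2w$. They are positive, so this state is a false minimum.

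\section{Conclusions}\label{sec3}

Sequential pattern generation does not require global coupling. The active pattern is the only minimum on every network with $\kappa<\kappa_*(\alpha)$, and no larger bound on $\kappa$ has this property. The tolerance is greatest at $\alpha=2$. There the device needs only fifteen random links per oscillator, and its globally coupled version survives the loss of any third of the links at each oscillator.

The threshold is sharp as a condition on $\kappa$; an individual network above it may still work. We have not determined the threshold for all $\alpha$ when the weights are required to be nonnegative. Nor do we claim that the dependence on $N$ and $T$ in Result 2 is optimal.

\section{Appendix}

Put $\theta_i=\Phi_i-\xi_i$. Since $f_{ij}=-\alpha\cos(\xi_i-\xi_j)$, the square in Eq.~(\ref{eqL}) equals $(\alpha+\cos(\theta_i-\theta_j))^2$. Up to a constant, $L$ is therefore
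\begin{equation}
V=\sum_{i<j}w_{ij}\Big\{\alpha\big(1-\cos(\theta_i-\theta_j)\big)+\tfrac14\big(1-\cos2(\theta_i-\theta_j)\big)\Big\}.
\end{equation}
Let $z_j=e^{\ii\theta_j}$. Products and powers of vectors are taken componentwise, and a bar denotes complex conjugation. We write
\begin{equation}
M_{kl}=\sum_{i<j}w_{ij}(z_i^k-z_j^k)\overline{(z_i^l-z_j^l)} .
\end{equation}
Then $V=\frac\alpha2M_{11}+\frac18M_{22}\ge0$, with equality exactly for constant $z$. So the active pattern is the unique global minimum. In the proof of Result 1(a,b) we assume that $z$ is not constant and that $\kappa<\kappa_*(\alpha)\le3$.

\medskip
\noindent{\bf Derivatives of the energy.}
With $\Gamma(\theta)=\sin\theta\,(\alpha+\cos\theta)$, the first two derivatives are
\begin{align}
V'(g)&=\sum_{i<j}w_{ij}\Gamma(\theta_i-\theta_j)(g_i-g_j),\nonumber\\
V''(g,h)&=\sum_{i<j}w_{ij}\Gamma'(\theta_i-\theta_j)(g_i-g_j)(h_i-h_j).
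\end{align}
We extend them linearly and bilinearly to complex vectors. For one link let $\varphi=(\theta_i-\theta_j)/2$, $\chi=(\theta_i+\theta_j)/2$ and $s_k=\sin k\varphi$, so that $z_i^k-z_j^k=2\ii e^{\ii k\chi}s_k$. With $c=\cos2\varphi$ we have $s_2^2=2(1+c)s_1^2$, $s_3=(1+2c)s_1$, $\Gamma=(\alpha+c)s_2$ and $\Gamma'=\alpha c+2c^2-1$. Hence
\begin{align*}
2s_1\Gamma&=(2\alpha-1)s_1s_2+s_2s_3,\\
2s_1^2\Gamma'&=s_3^2+(\alpha-2)s_2^2-(2\alpha-1)s_1^2,\\
2s_2\Gamma-2s_1^2\Gamma'&=(2+\alpha)s_1s_3+3\alpha s_1^2 .
\end{align*}
We multiply these by $4e^{\ii\chi}$, $4$ and $4e^{2\ii\chi}$, respectively, and sum with the weights $w_{ij}$:
\begin{align}
-4\ii V'(z)&=(2\alpha-1)M_{21}+M_{32},\nonumber\\
2V''(z,\bar z)&=M_{33}+(\alpha-2)M_{22}-(2\alpha-1)M_{11},\label{eqM}\\
2V''(z,z)-4\ii V'(z^2)&=(2+\alpha)M_{31}-3\alpha M_{1,-1}.\nonumber
\end{align}

\medskip
\noindent{\bf Moments of the phases.}
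Let $\langle F\rangle=\sum_iD_{ii}F_i/\sum_iD_{ii}$, $u=\langle z\rangle$ and $R^2=\sum_iD_{ii}|z_i-u|^2>0$. For complex vectors we define two real symmetric forms,
\begin{align*}
\cov(F,G)&=\frac1{R^2}\re\sum_iD_{ii}(F_i-\langle F\rangle)\overline{(G_i-\langle G\rangle)},\\
[F,G]&=\frac1{\lambda_2R^2}\re\sum_{i<j}w_{ij}(F_i-F_j)\overline{(G_i-G_j)},
\end{align*}
and write $\var F=\cov(F,F)$ and $[F]=[F,F]$. Both forms ignore additive constants, and $\var z=1$. By the variational characterization of $\lambda_2$ and $\lambda_N$,
\begin{equation}
\var F\le[F]\le\kappa\var F .
\label{eqspec}
\end{equation}
Thus $E(F,G)=[F,G]-\cov(F,G)$ is a positive semidefinite form, and $E(F):=E(F,F)\le(\kappa-1)\var F$.

Now set
\begin{equation}
a=\frac{\langle(z-u)^2\rangle}{\langle|z-u|^2\rangle},\qquad p=u-a\bar u,\qquad q=z^2-pz-a,
\end{equation}
and abbreviate
\begin{equation}
r=|a|\le1,\qquad\delta=1-r^2,\qquad x=|p|^2,\qquad v=\delta^2|u|^2 .
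\end{equation}
We have $\bar zq=(z-u)-a\overline{(z-u)}$. It follows that $\langle\bar zq\rangle=0$, that $\langle q\rangle=\langle(z-u)\bar zq\rangle=0$, and that $\langle|q|^2\rangle=\delta\langle|z-u|^2\rangle$. Since $|zq|=|q|$, we obtain, for every complex number $e$,
\begin{equation}
\var q=\var(z-a\bar z)=\delta,\qquad\var(zq)\le\delta,\qquad\var(z^2-ez)=\delta+|p-e|^2,
\label{eqvar}
\end{equation}
as well as $\cov(q,ez)=0$. Moreover $\cov(z,a\bar z)=r^2$ and $E(a\bar z)=r^2E(z)$, so the Cauchy--Schwarz inequality gives
\begin{equation}
[z]=1+E(z),\qquad[z,a\bar z]\le r^2+rE(z).
\label{eqconj}
\end{equation}
Finally, the definition of $p$ gives $|u-p|=r|u|$ and $|p|\ge(1-r)|u|$, and hence
\begin{equation}
p+a\bar p=\delta u,\qquad2\delta\re(\bar up)=\delta x+v,\qquad v\le(1+r)^2x .
\label{eqp}
\end{equation}

\medskip
\noindent{\bf The test quantity.}
Let $\eta=2a/(2+\alpha)$, so that $|\eta|\le2/3$. Define real vectors $g,h_1,h_2$ by
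\[
g=\im(8\bar pz+4\bar\eta z^2),\qquad h_1+\ii h_2=e^{-\ii(\arg\eta)/2}z,
\]
with $\arg0=0$. We consider
\begin{equation}
\mathcal C=\frac{V'(g)-2(1-|\eta|)V''(h_1,h_1)-2(1+|\eta|)V''(h_2,h_2)}{\lambda_2R^2}.
\label{eqC}
\end{equation}
At a stationary state with positive semidefinite Hessian, $\mathcal C\le0$. The numerator equals
\[
-2V''(z,\bar z)+\re\big\{\bar\eta\big(2V''(z,z)-4\ii V'(z^2)\big)-8\ii\bar pV'(z)\big\}.
\]
Put $\beta=\alpha-1$ and $\tau=4/(2+\alpha)\le4/3$, and note that $6\alpha/(2+\alpha)=2+\beta\tau$. Inserting Eq.~(\ref{eqM}) gives $\mathcal C=\mathcal A+\beta\mathcal B$, where
\begin{align}
\mathcal A&=[z]+[z^2]-[z^3]+2[z^3,pz^2+az]+2[z^2,pz]-2[z,a\bar z],\nonumber\\
\mathcal B&=2[z]-[z^2]+4[z^2,pz]-\tau[z,a\bar z].
\label{eqB}
\end{align}
Because $zq=z^3-pz^2-az$, the two terms containing $z^3$ add up to $[pz^2+az]-[zq]$. Expanding the first of these and using $p+a\bar p=\delta u$, we find
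\begin{equation}
\mathcal A=(1+x)[z^2]+2[z^2,\delta uz]+[z-a\bar z]-[zq].
\label{eqA}
\end{equation}
We now bound $\mathcal A$, $\mathcal B$ and $\mathcal A+\mathcal B$ from below. All three bounds hold at every state and for every $\tau\in[0,4/3]$.

\medskip
\noindent{\bf The bound on $\mathcal A$.}
Equation (\ref{eqA}) can be written as
\[
\mathcal A=x[z^2]+[z^2+\delta uz]+[z-a\bar z]-v[z]-[zq].
\]
By Eq.~(\ref{eqp}), $|p+\delta u|^2=(1+\delta)x+2v$. Applying Eqs.~(\ref{eqspec}) and (\ref{eqvar}) term by term yields
\begin{equation}
\mathcal A\ge(2-\kappa)(\delta+v)+x .
\label{b1}
\end{equation}

\medskip
\noindent{\bf The bound on $\mathcal B$.}
We write $\mathcal B=(2+4x)[z]-\tau[z,a\bar z]-[z^2-2pz]$. Since $\tau r\le2$, Eqs.~(\ref{eqspec}), (\ref{eqvar}) and (\ref{eqconj}) give
\begin{equation}
\mathcal B\ge2+4x-\tau r^2-\kappa(\delta+x)\ge(2-\kappa)\delta .
\label{b2}
\end{equation}

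\medskip
\noindent{\bf The bound on $\mathcal A+\mathcal B$.}
In this sum the terms $\pm[z^2]$ cancel, which is why the threshold can exceed $2$. Substituting $z^2=q+pz+a$ and using Eq.~(\ref{eqp}), we get
\[
\mathcal A+\mathcal B=x[q]+2[q,mz]+(U+3+r^2)[z]-(2+\tau)[z,a\bar z]-[zq],
\]
where $m=\delta u+(2+x)p$ and $U=v+(4+\delta+x)x$. Define
\[
y=3-\tfrac{10}3r+r^2=\tfrac23(2-r)^2+\tfrac13(1-r)^2>0,\qquad S=U+\delta x+\tfrac23r^2 .
\]
We bound $[zq]$ by $\kappa\delta$ and split the other brackets into $\cov+E$. With Eq.~(\ref{eqconj}), $\tau\le4/3$ and the Cauchy--Schwarz inequality,
\begin{align}
\mathcal A+\mathcal B&\ge(3-\kappa)\delta+S+xE(q)-2|m|\sqrt{E(q)E(z)}+(U+y)E(z)\nonumber\\
&\ge(3-\kappa)\delta+S-\frac{|m|^2-x(U+y)}{U+y}\,E(q).
\label{eqAB}
\end{align}
By Eq.~(\ref{eqp}), $|m|^2=v+(2+x)(\delta x+v)+(2+x)^2x$. The numerator in Eq.~(\ref{eqAB}) is therefore $3v+(4+2\delta-y)x$. We claim that
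\begin{equation}
2\delta\big\{3v+(4+2\delta-y)x\big\}\le(U+y)S .
\label{eqscalar}
\end{equation}
Indeed, the inequality of arithmetic and geometric means and $\sqrt y\ge\sqrt{2/3}\,(2-r)$ give
\[
(U+y)\big(U+\tfrac23r^2\big)\ge U\big(\sqrt y+\sqrt{2/3}\,r\big)^2\ge\tfrac83U .
\]
So $(U+y)S\ge\frac83\{v+(4+\delta)x\}+\delta xy$. The right side of Eq.~(\ref{eqscalar}) minus its left side is then at least
\[
\tfrac{32}3x-\delta\big(\tfrac13+10r-7r^2\big)x-\big(6\delta-\tfrac83\big)v .
\]
Here $\frac13+10r-7r^2\le\frac13+\frac{25}7<4$. Also, since $(1-r)(1+r)^3\le27/16$,
\[
\big(6\delta-\tfrac83\big)v\le\tfrac{10}3\delta v\le\tfrac{10}3(1-r)(1+r)^3x\le6x .
\]
As $32/3>4+6$, Eq.~(\ref{eqscalar}) follows.

Since $0\le E(q)\le(\kappa-1)\delta$, the term subtracted in Eq.~(\ref{eqAB}) is at most $(\kappa-1)S/2$. Furthermore $S\ge v+4x+\frac23r^2\ge2v+\frac23r^2$. We conclude that
\begin{equation}
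\mathcal A+\mathcal B\ge(3-\kappa)\big(\delta+\tfrac12S\big)\ge(3-\kappa)\big(\delta+v+\tfrac13r^2\big).
\label{b3}
\end{equation}

\medskip
\noindent{\bf Networks below the threshold.}
We distinguish two cases.

\noindent1. For $1\le\alpha\le2$ we write $\mathcal C=(1-\beta)\mathcal A+\beta(\mathcal A+\mathcal B)$. Equations (\ref{b1}) and (\ref{b3}) give
\[
\mathcal C\ge(\alpha+1-\kappa)(\delta+v)+\tfrac13\beta(3-\kappa)r^2 .
\]
\noindent2. For $\alpha\ge2$ we write $\mathcal C=(\mathcal A+\mathcal B)+(\beta-1)\mathcal B$. Equations (\ref{b2}) and (\ref{b3}) give
\[
\mathcal C\ge\big(2\alpha-1-(\alpha-1)\kappa\big)\delta+\tfrac13(3-\kappa)r^2 .
\]
Since $\delta+r^2=1$, in both cases
\begin{equation}
\mathcal C\ge\tfrac13\min\{1,\alpha-1\}\,\big(\kappa_*(\alpha)-\kappa\big).
\label{eqmain}
\end{equation}

For $\alpha>1$ this is positive. Hence the Hessian has a negative eigenvalue at every stationary state other than the pattern. Each trajectory of an analytic gradient flow on a compact manifold converges to a stationary state \cite{Loj}. The initial conditions whose limit has a negative Hessian eigenvalue form a set of measure zero (Ref.~\onlinecite{Gesh}, Lemma A.1). This proves (b), and also (a) for $\alpha>1$.

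For $\alpha=1$, a local minimum has $\mathcal A=\mathcal C\le0$, and Eq.~(\ref{b1}) forces $\delta=x=0$. Then $\var z^2=0$, so the oscillators form two nonempty antipodal groups. Turning one group $J$ by an angle $t$ changes $V$ by $-\frac12(1-\cos t)^2\,\mathbf 1_J^\top\Lambda\mathbf 1_J$. This is negative for small $t\ne0$, a contradiction. This completes (a).

\medskip
\noindent{\bf Networks above the threshold.}
We use twisted states of circulant networks \cite{Wiley}, which also show sharpness in the sinusoidal case \cite{McRae}. Positive numbers $\ell_k=\ell_{-k}$ for $k\ne0$ modulo $N$, together with $\ell_0=0$, are the Fourier eigenvalues of a real symmetric circulant Laplacian. Its weights satisfy $\ell_k=\sum_jw_{0j}(1-\cos k\theta_j)$, where $\theta_j=2\pi j/N$. The state $\theta$ is stationary because $\Gamma$ is odd. Its Hessian is circulant, with eigenvalues $\mu_k=\sum_jw_{0j}\Gamma'(\theta_j)(1-\cos k\theta_j)$. Since $\Gamma'(\theta)=\alpha\cos\theta+\cos2\theta$,
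\begin{equation}
2\mu_k=\alpha(\ell_{k-1}+\ell_{k+1}-2\ell_1)+(\ell_{k-2}+\ell_{k+2}-2\ell_2).
\label{eqmu}
\end{equation}
Let $N\ge7$ and $\kappa>\kappa_*(\alpha)\ge2$. Take $\ell_{\pm1}=1$, and $\ell_k=\kappa$ for $3\le k\le N-3$.

\noindent1. For $\alpha\le2$ take $\ell_{\pm2}=1$. Then $2\mu_1=\kappa-\alpha-1$ and $2\mu_2=\alpha(\kappa-1)+\kappa-2$, while $2\mu_k\ge\alpha(\kappa-1)$ for $3\le k\le N/2$.

\noindent2. For $\alpha>2$ take $\ell_{\pm2}=\kappa$. Then $2\mu_1=(\alpha-1)\kappa-(2\alpha-1)$ and $2\mu_2=\alpha(\kappa-1)-\kappa$, while $\mu_k\ge(\alpha-1)(\kappa-1)$ for $3\le k\le N/2$.

In both cases all $\mu_k$ with $k\ne0$ are positive. This proves (c).

\medskip
\noindent{\bf Retrieval with noise.}
We now assume the hypotheses of Result 2, take $D$ to be the identity, and lift the phases to $\mathbb R^N$. Constants may depend on $\alpha,\kappa_0,\lambda_0,\varepsilon$ only. ``For small $T$'' means for $T$ below such a constant; we use $N^2\le1/T$ throughout.

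The bound $\sum_{i<j}|w_{ij}|(h_i-h_j)^2\le2\|h\|^2$ shows that $b=3(\alpha+2)$ bounds both the operator norm and the Lipschitz constant of the Hessian. It also gives $\lambda_N\le2$. The function $R=\|z-u\|$ is $1$-Lipschitz in $\theta$, and Eq.~(\ref{eqspec}) with $\var z^2\le4$ gives
\begin{equation}
\tfrac12\lambda_0R^2\le V\le(\alpha+1)R^2\le(\alpha+1)N .
\label{eqVR}
\end{equation}

Let $-\mu(\theta)\le0$ be the least eigenvalue of the Hessian, and define $\gamma>0$ by $44\gamma=\frac13\min\{1,\alpha-1\}(\kappa_*-\kappa_0)\lambda_0$. In Eq.~(\ref{eqC}) we may subtract from $g,h_1,h_2$ their means. Then $\|h_1\|^2+\|h_2\|^2=R^2$. Also $\|g\|\le22R$, because $|p|\le2$ implies $|g_i-g_j|\le22|z_i-z_j|$. Equation (\ref{eqmain}) yields $44\gamma R^2\le22R\|\nabla V\|+\frac{10}3\mu R^2$. Hence, at every state,
\begin{equation}
\mu\le2\gamma\quad\Longrightarrow\quad\|\nabla V\|\ge\gamma R .
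\label{eqdich}
\end{equation}

Set
\[
t_0=\frac2\gamma\ln\frac1T,\qquad\rho=\frac1{120\,b\,t_0},\qquad R_0^2=\frac{\lambda_0\varepsilon^3}{40(\alpha+1)} .
\]
For small $T$ we have $b\rho\le\gamma$, $\rho\le R_0/2$ and $\gamma R_0t_0\ge\rho$. Start at a state $\theta^0$ with $R\ge R_0$. Let $\Omega$ be the event that the path stays in the ball of radius $\rho$ about $\theta^0$ until time $t_0$.

\noindent(i) Suppose that $\mu(\theta^0)<\gamma$. Then $\mu\le2\gamma$ throughout the ball. By Eq.~(\ref{eqdich}), on $\Omega$ we have $\int_0^{t_0}\|\nabla V\|dt\ge\gamma R_0t_0/2\ge\rho/2$.

\noindent(ii) Suppose that $\mu=\mu(\theta^0)\ge\gamma$. We show that $\Pr(\Omega)\le2/3$, using a continuous-time version of the reflection argument of Jin {\it et al.} \cite{Jin}. Let $H$ be the Hessian at $\theta^0$, and let $e$ be a unit vector with $He=-\mu e$. Drive a second solution from $\theta^0$ by the reflected Wiener process $W-2e(e\cdot W)$. Let $Y_t$ be $\exp(-\mu t)$ times the difference of the two solutions. Variation of constants gives
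\[
Y_t=2TX_t\,e-\int_0^t\exp\{-(H+\mu)(t-s)\}\,G_sY_s\,ds,\qquad X_t=\int_0^t\exp(-\mu s)\,e\cdot dW_s .
\]
Here $G_s$ is the mean of the Hessian over the segment between the two solutions, minus $H$. If both solutions stay in the ball, then $\|G_s\|\le b\rho$. Since $H+\mu$ is positive semidefinite and $b\rho t_0=1/120$, we then have $\sup\|Y\|\le\frac{120}{119}2T\sup|X|$ and
\[
\|Y_{t_0}\|\ge2T\big(|X_{t_0}|-\tfrac1{119}\sup|X|\big),
\]
with suprema over $[0,t_0]$.

The variable $X_{t_0}$ is a centered Gaussian with variance $\sigma^2\ge1/(4b)$ for small $T$. We have $\Pr(|X_{t_0}|<\sigma/10)\le0.08$, and Doob's inequality gives $\Pr(\sup|X|>5\sigma)\le0.04$. Outside these two events, $\|Y_{t_0}\|\ge T\sigma/10$. The two solutions would then end at a distance of at least $\sigma/(10T)$, which exceeds $2\rho$ for small $T$. So both stay in the ball with probability at most $0.12$. They have the same law, and hence $\Pr(\Omega)\le0.56$.

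\smallskip
If the path leaves the ball, then $\int_0^{t_0}\|\nabla V\|dt\ge\rho-T\sup\|W\|$. Moreover $\Pr(T\sup\|W\|>\rho/2)\le4T^2Nt_0/\rho^2\le1/12$ for small $T$. In both cases (i) and (ii), the integral is therefore at least $\rho/2$ with probability at least $1/4$. The Cauchy--Schwarz inequality gives $\mathbb E\int_0^{t_0}\|\nabla V\|^2dt\ge\rho^2/(16t_0)$. By It\^o's formula, for small $T$,
\begin{equation}
\mathbb E\,V(\theta(t_0))-V(\theta^0)\le-\frac{\rho^2}{16t_0}+\frac12T^2Nbt_0\le-\frac{\rho^2}{32t_0}.
\label{eqdrop}
\end{equation}

Now start anywhere, and let $\nu$ be the first nonnegative multiple of $t_0$ at which $R<R_0$. Equations (\ref{eqVR}) and (\ref{eqdrop}), the Markov property and optional stopping give $\mathbb E\,\nu\le32(\alpha+1)Nt_0^2/\rho^2$. Let $t_1$ be $2/\varepsilon$ times this bound. Then $t_1$ is a constant times $N\ln^4(1/T)$, and $\Pr(\nu>t_1)\le\varepsilon/2$. The process $V-\frac12T^2Nbt$ is a supermartingale, so for small $T$
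\[
\mathbb E\big\{V(\theta(t_1))\,\mathbf 1_{\nu\le t_1}\big\}\le(\alpha+1)R_0^2+\tfrac12T^2Nbt_1\le\frac{\lambda_0\varepsilon^3}{20}.
\]
If some phase difference is off by more than $\varepsilon$, then $R^2\ge\frac12(2\varepsilon/\pi)^2$ and thus $V\ge\lambda_0\varepsilon^2/10$. By Markov's inequality, the total probability of this at time $t_1$ is at most $\varepsilon/2+\varepsilon/2$. For a later instant we apply the same bound to the preceding interval of length $t_1$. This proves Result 2.

\end{document}
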